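\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Orientable Hyperbolic Real Toric Threefolds]{Orientable Hyperbolic Real Toric Threefolds via Twisted Doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The real locus of a smooth complete toric threefold is a closed three-manifold glued from eight copies of a polytope. In 2005, Delaunay proved that this manifold is never hyperbolic when the threefold is projective. Non-projective fans found by Suyama have hyperbolic real loci, but these are non-orientable. We settle the remaining case by showing that orientable hyperbolic real loci exist. The least Picard number for which they occur is nine, and their number grows exponentially with the Picard number.
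\end{abstract}

\maketitle

\section{Introduction}

A {\it real toric threefold} will mean the variety $X$ over $\R$ defined by a smooth complete fan in a lattice of rank three, with its standard real structure. It is rational over $\R$ and is covered by copies of affine space, but it need not be projective. Its real locus $X(\R)$ is a closed connected three-manifold.

Nash \cite{Nas52} conjectured that every closed connected manifold is the real locus of a rational variety. For smooth projective varieties this is false. In dimension three, Koll\'ar \cite{Kol98} showed that an orientable real locus belongs, with finitely many possible exceptions up to connected sum, to a short list of non-hyperbolic types. Viterbo and Eliashberg then excluded hyperbolic manifolds altogether, see \cite{Kha02}. On the other hand, Koll\'ar \cite{Kol02} realized every closed connected three-manifold in a rational Moishezon manifold. His construction uses flops of knotted curves, and produces algebraic spaces.

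The toric case of the problem was taken up by Delaunay \cite{Del05}, who proved that a projective real toric threefold never has hyperbolic real locus. Suyama \cite{Suy14} later constructed non-projective fans whose real loci are hyperbolic, among them one with the combinatorics of the icosahedron. None of these manifolds is orientable. This leaves the question of whether a real toric threefold can have an {\it orientable} hyperbolic real locus, which is the case addressed by Koll\'ar's classification. In this paper, we show that it can. The least possible Picard number is $9$, and at least $2^{\rho/4-o(\rho)}$ different orientable hyperbolic manifolds occur with Picard number at most $\rho$.

In Section 2, we recall how the topology of $X(\R)$ is read from the fan, and we state the main theorem. Orientability is a parity condition on the generators of the rays. Hyperbolicity is a condition on the short cycles of the underlying triangulated sphere.

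In Section 3, we give a criterion for a triangulated surface labeled by lattice vectors to be a fan. We show that the fans we seek must contain a pair of opposite rays with a common neighbor, and we write down one with twelve rays.

In Section 4, we define the {\it twisted double}. It joins a smooth subdivision of a cone $\sigma$ to a smooth subdivision of $-\sigma$ by a band of triangles, without adding any rays. It exists whenever every three consecutive generators of $\sigma$ form a lattice basis.

In Section 5, we prove the main theorem. The exponential family is built in two steps:

\begin{enumerate}
\item We take for $\sigma$ the cone over a large lattice polygon whose vertices lie on two parabolas. All generators of the twisted double have height $1$ or $-1$, so the real locus is orientable.
\item We triangulate the polygon in exponentially many ways, each of which gives a sphere with no short essential cycles. The real loci are then hyperbolic, and few of them are homeomorphic to one another.
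\end{enumerate}

\noindent We end with a second family, whose real loci are L\"obell manifolds.

A band of triangles with cyclically arranged diagonals is the classical source of non-projective fans \cite{Oda88}, and it also underlies Suyama's operation $C_k$. That operation introduces sums of two generators, as does the blow-up of an invariant curve, and so it destroys orientability. Fujino and Sato \cite{FS26} have recently built non-projective threefolds from cones over triangulated lattice polygons. They complete the fan by one further ray and then resolve it. Our band uses only the negatives of rays already present, which is what gives control of the parity. We do not determine all orientable real loci of toric threefolds, nor do we decide Suyama's problem of whether every triangulated two-sphere underlies a smooth complete fan.

\section{Background}

Let $N\cong\Z^3$ be an oriented lattice, and let $\det$ be the determinant which equals $1$ on oriented bases of $N$. Let $\Sigma$ be a smooth complete fan in $N_\R$, and let $X$ be its toric variety over $\R$. The cones of $\Sigma$ define a triangulation $T$ of the sphere $(N_\R-\{0\})/\R_{>0}$. We identify the vertices of $T$ with the primitive generators of the rays. If there are $n$ of them, the Picard number of $X$ is $\rho(X)=n-3$.

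By Steinitz's theorem, $T$ is dual to a simple polytope $Q$, with a facet $F_v$ for each vertex $v$ of $T$. The real torus is $\R_{>0}^3\times N/2N$. The closure of $\R_{>0}^3$ in $X(\R)$ is the union of the cubes $[0,1]^3$ in the standard affine charts, and these fit together as in the usual cubical subdivision of $Q$. Thus, whether or not $X$ is projective, there is a homeomorphism
\begin{equation}\label{cover}
X(\R)\cong (Q\times N/2N)/\!\sim
\end{equation}
where $(x,g)\sim(x,g')$ if $g-g'$ lies in the span of the classes of those $v$ for which $x\in F_v$. See \cite{Ful93}, Section 4.1. In the language of Davis and Januszkiewicz \cite{DJ91}, $X(\R)$ is a {\it small cover} of $Q$.

\begin{definition} A fan is {\it spin} if there is a homomorphism $\phi:N\rightarrow\Z/2$ such that $\phi(v)=1$ for every primitive generator $v$ of a ray. \end{definition}

For a smooth complete fan, this says that $K_X$ is divisible by $2$ in $\mathrm{Pic}\,X$. The following criterion is due to Nakayama and Nishimura \cite{NN05}:

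\begin{proposition}\label{orient} $X(\R)$ is orientable if and only if $\Sigma$ is spin. \end{proposition}

\begin{proof} By (\ref{cover}), an orientation is a function $\epsilon:N/2N\rightarrow\Z/2$ such that $\epsilon(g+v)=\epsilon(g)+1$ for all $g$ and all vertices $v$. Since the vertices span $N/2N$, the function $\epsilon-\epsilon(0)$ is then a homomorphism taking the value $1$ on every vertex. Conversely, any such homomorphism serves as $\epsilon$. \end{proof}

A cycle will always mean a simple cycle of edges. A {\it chord} of a cycle is an edge joining two of its vertices which are not consecutive on it.

\begin{definition} A triangulated sphere or disc {\it has no short essential cycles} if every $3$-cycle bounds a triangle and every $4$-cycle has a chord. A {\it Pogorelov sphere} is a triangulated sphere with more than four vertices and no short essential cycles. \end{definition}

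For instance, the boundary of the icosahedron is a Pogorelov sphere. The next statement is well known.

\begin{proposition}\label{hyp} $X(\R)$ admits a hyperbolic metric if and only if $T$ is a Pogorelov sphere. In this case every vertex of $T$ has degree at least $5$, and $\rho(X)\geq 9$. \end{proposition}

\begin{proof} By the theorem of Pogorelov \cite{Pog67} and Andreev \cite{And70}, the polytope dual to a Pogorelov sphere can be realized as a compact right-angled polytope in $\mathbb{H}^3$. The gluing (\ref{cover}) places four copies of $Q$ around each edge and eight around each vertex, so the result is a hyperbolic manifold. This is Vesnin's construction \cite{Ves87}.

Conversely, suppose $X(\R)$ is hyperbolic. It is aspherical, so $T$ is a flag complex by \cite{DJS98}. That is, $T$ is not the boundary of a tetrahedron and its $3$-cycles bound triangles. By \cite{DJ91}, $\pi_1X(\R)$ has index $8$ in the right-angled Coxeter group of $T$. A $4$-cycle with no chord would give a product of two infinite dihedral groups inside this Coxeter group, and hence a subgroup $\Z^2$ of $\pi_1X(\R)$. This is impossible, so $T$ is a Pogorelov sphere.

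In a Pogorelov sphere, a vertex of degree $3$ or $4$ would belong to a set of four pairwise adjacent vertices. These would span the boundary of a tetrahedron, which would be all of $T$. So all degrees are at least $5$, and Euler's formula $\sum_v(6-\deg v)=12$ gives $n\geq 12$. \end{proof}

To distinguish real loci, we use the rigidity theorem of Buchstaber, Erokhovets, Masuda, Panov, and Park \cite{BEMPP17}:

\begin{theorem}\label{rigid} Let $M$ and $M'$ be small covers of the polytopes dual to Pogorelov spheres $T$ and $T'$. If the graded rings $H^*(M;\Z/2)$ and $H^*(M';\Z/2)$ are isomorphic, then $T$ and $T'$ are isomorphic. \end{theorem}

Delaunay's theorem \cite{Del05} states that if $X$ is projective, then $T$ has a vertex of degree $3$ or $4$. So every threefold with hyperbolic real locus in this paper is non-projective.

\begin{remark} Suyama \cite{Suy14} realizes by smooth complete fans all triangulated spheres with at most $18$ vertices. Each of his fans with minimum degree $5$ contains three generators whose sum lies in $2N$. For the fans produced by the operation $C_k$ these are $v$, $v_i$, and $v+v_i$, and for the others they can be read from his table. By Proposition \ref{orient}, the real loci are non-orientable. \end{remark}

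We can now state our result.

\begin{theorem}\label{main} Let $h(\rho)$ be the number of closed orientable hyperbolic three-manifolds, up to diffeomorphism, which are real loci of smooth complete toric threefolds of Picard number at most $\rho$. Then $h(\rho)>0$ if and only if $\rho\geq 9$. Furthermore, there is a constant $C$ such that
$$2^{\,\rho/4-C\rho^{2/3}}\leq h(\rho)\leq C^{\rho}$$
for all $\rho\geq 9$. \end{theorem}

\section{Spin Fans and Triangulated Spheres}

We first need a way to recognize a fan. Let $T$ be a connected, closed, oriented triangulated surface. A {\it positive labeling} of $T$ assigns a vector of $N$ to each vertex, in such a way that $\det(u,v,w)=1$ for the labels of every positively oriented triangle. Extending linearly and projecting radially defines a map
$$f:T\rightarrow (N_\R-\{0\})/\R_{>0}.$$
The neighbors of a vertex $v$, taken in cyclic order, project to vectors in the plane $N_\R/\R v$. Each is obtained from the previous one by turning in a fixed direction through an angle less than $\pi$. The total angle is $2\pi e_v$ for a positive integer $e_v$. The following is a form of a standard criterion, compare \cite{Oda88}, Section 1.7.

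\begin{lemma}\label{fan} Suppose that a positive labeling of $T$ satisfies one of the following conditions:
\begin{enumerate}
\item[i.] $e_v=1$ for every vertex $v$.
\item[ii.] Some point interior to a triangle is the only point in its fiber of $f$.
\end{enumerate}
Then $T$ is a sphere, and the cones spanned by its simplices form a smooth complete fan with underlying triangulation $T$. \end{lemma}

\begin{proof} The map $f$ embeds each triangle and preserves its orientation. If two triangles share an edge, then their third vertices lie on opposite sides of the plane spanned by that edge. So $f$ is a local homeomorphism away from the vertices. Near a vertex $v$ it is topologically the map $z\mapsto z^{e_v}$. Hence $f$ is a branched covering of the sphere. Under i.\ it is an unbranched covering with connected domain, and under ii.\ it has degree one. In both cases it is a homeomorphism, so the cones form a complete fan. They are smooth because the determinants equal $1$. \end{proof}

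The next proposition is not needed for the proof of Theorem \ref{main}, but it explains why opposite rays appear in all of our constructions.

\begin{proposition}\label{opposite} If $X(\R)$ is orientable and hyperbolic, then $T$ has two vertices $u$ and $-u$ with a common neighbor. \end{proposition}

\begin{proof} Choose a Euclidean norm on $N_\R$, and let $w$ be a longest vertex. Its neighbors project to the generators of a smooth complete fan in $N/\Z w$ with at least five rays. Such a fan refines that of a Hirzebruch surface, see \cite{Ful93}, Section 2.5, so it has two opposite rays. Thus $u+u'=cw$ for two distinct neighbors $u,u'$ of $w$ and some $c\in\Z$. Applying $\phi$ shows that $c$ is even. Since $|u+u'|<2|w|$, we have $c=0$. \end{proof}

We now construct an example of the smallest possible size.

\begin{proposition}\label{icosa} There is a smooth complete spin fan whose underlying triangulation is the boundary of the icosahedron. \end{proposition}

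\begin{proof} Let
$$N=\{(x_1,x_2,x_3)\in\Z^3\,:\,x_1\equiv x_2\equiv x_3 \bmod 2\}.$$
This lattice has index $4$ in $\Z^3$, so its oriented bases are the triples whose ordinary determinant is $4$. Let $g_i$ be the rotation which fixes the $i$th coordinate and negates the other two. The group $G=\{1,g_1,g_2,g_3\}$ preserves $N$. Writing $v_i$ for $g_iv$, we consider the three orbits
$$\begin{array}{lll}
p=(1,1,-1) & q=(-1,1,3) & r=(1,1,1)\\
p_1=(1,-1,1) & q_1=(-1,-1,-3)\quad & r_1=(1,-1,-1)\\
p_2=(-1,1,1) & q_2=(1,1,-3) & r_2=(-1,1,-1)\\
p_3=(-1,-1,-1)\quad & q_3=(1,-1,3) & r_3=(-1,-1,1).
\end{array}$$
Let $T$ be the complex formed by the $G$-translates of the five oriented triangles
$$(p,q,r),\quad (p,r,p_1),\quad (q,p,q_2),\quad (r,q,r_3),\quad (p,r_1,q_2).$$
Each of these five triples has ordinary determinant $4$. The oriented links of $p$, $q$, and $r$ are the pentagons
$$(q,r,p_1,r_1,q_2),\qquad (r,p,q_2,p_2,r_3),\qquad (p,q,r_3,q_3,p_1)$$
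respectively, and all other links are translates of these. Hence $T$ is a connected, closed, oriented surface with a positive labeling.

We have the relations
$$q_2+r=2p\qquad\textrm{and}\qquad p+r_3=0.$$
The first shows that two consecutive angles around $p$ sum to $\pi$. The second shows the same around $q$ and around $r$. The remaining three angles at any vertex sum to less than $3\pi$, so the total angle is less than $4\pi$. Thus $e_v=1$ for all $v$, and by Lemma \ref{fan}, $T$ is a sphere underlying a smooth complete fan. All of its vertices have degree $5$, so it is the boundary of the icosahedron. Finally, all twelve vectors have odd first coordinate, so the fan is spin. \end{proof}

The real locus of this threefold is an orientable manifold tiled by eight right-angled regular dodecahedra.

\section{Twisted Doubles of Cones}

\begin{definition} A {\it unit cone} is a three-dimensional strongly convex rational polyhedral cone $\sigma\subset N_\R$ whose extremal rays have primitive generators $a_1,\dots,a_k$, in cyclic order, satisfying
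$$\det(a_{i-1},a_i,a_{i+1})=1\qquad\textrm{for all }i\in\Z/k.$$
A {\it filling} of $\sigma$ is a smooth fan $\Delta$ with support $\sigma$ whose only rays on the boundary of $\sigma$ are the extremal ones. We also regard $\Delta$ as a triangulated disc with boundary cycle $(a_1,\dots,a_k)$. \end{definition}

\begin{definition} Let $\Delta_+$ and $\Delta_-$ be fillings of a unit cone $\sigma$. Their {\it twisted double} $D(\Delta_+,\Delta_-)$ consists of the cones of $\Delta_+$, the negatives of the cones of $\Delta_-$, and the cones spanned by
$$B_i=(a_{i+1},\,a_i,\,-a_{i-1})\qquad\textrm{and}\qquad B_i'=(-a_{i-1},\,-a_i,\,a_{i+1})$$
for $i\in\Z/k$, together with their faces. We call $\Delta_+$ and $-\Delta_-$ the two {\it halves}, and the union of the triangles $B_i$ and $B_i'$ the {\it band}. \end{definition}

It is convenient to number the vertices of the band by $\Z/2k$, setting
$$b_{2i}=a_i\qquad\textrm{and}\qquad b_{2i+1}=-a_{i-1}.$$
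The triangles of the band are then the sets $\{b_{s-1},b_s,b_{s+1}\}$. The edges $b_sb_{s+2}$ form the boundaries of the two halves. The edges $b_sb_{s+1}$ are the only ones which join one half to the other, and we call them {\it cross edges}. Thus, as an abstract complex, the twisted double is a sphere made of two discs and an annulus.

\begin{proposition}\label{double} The twisted double $D(\Delta_+,\Delta_-)$ is a smooth complete fan. If a homomorphism $\phi:N\rightarrow\Z/2$ takes the value $1$ on all vertices of $\Delta_+$ and $\Delta_-$, then the twisted double is spin. \end{proposition}

\begin{proof} Orient every triangle so that its determinant is $1$. For the band, this is the order in which $B_i$ and $B_i'$ are written, because
$$\det(a_{i+1},a_i,-a_{i-1})=\det(-a_{i-1},-a_i,a_{i+1})=\det(a_{i-1},a_i,a_{i+1})=1.$$
We check that these orientations are coherent. They are coherent within each half, since each half is a fan. The boundary of $\Delta_+$ is directed by $a_i\rightarrow a_{i+1}$. Negation reverses the orientation of $N$, so the boundary of $-\Delta_-$ is directed by $-a_i\rightarrow -a_{i-1}$. The directed edges of the band are
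\begin{align*}
B_i:&\qquad a_{i+1}\rightarrow a_i, & a_i&\rightarrow -a_{i-1}, & -a_{i-1}&\rightarrow a_{i+1},\\
B_i':&\qquad {-a_{i-1}}\rightarrow -a_i, & -a_i&\rightarrow a_{i+1}, & a_{i+1}&\rightarrow -a_{i-1}.
\end{align*}
The first edges of $B_i$ and $B_i'$ are opposite to boundary edges of the halves. The second edge of $B_i'$ is opposite to the second edge of $B_{i+1}$. The third edges of $B_i$ and $B_i'$ are opposite to each other. So we have a positive labeling of an oriented sphere.

Let $\ell_i$ be a linear form which vanishes on $a_i$ and $a_{i+1}$ and is positive on the interior of $\sigma$. Then $\ell_i\leq 0$ on $-\sigma$ and on the cones spanned by $B_i$ and $B_i'$. Hence none of these cones meets the interior of $\sigma$. Any point interior to a triangle of $\Delta_+$ therefore satisfies condition ii.\ of Lemma \ref{fan}, which proves the first statement. The second holds because $\phi(-v)=\phi(v)$. \end{proof}

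We next give conditions on the fillings which make the real locus hyperbolic.

\begin{definition} A filling is {\it admissible} if $k\geq 5$, it has no short essential cycles, and its boundary cycle has no chord. \end{definition}

\begin{proposition}\label{pog} If $\Delta_+$ and $\Delta_-$ are admissible, then the triangulation underlying $D(\Delta_+,\Delta_-)$ is a Pogorelov sphere. \end{proposition}

\begin{proof} Let $\gamma$ be a cycle of length $3$ or $4$. If $\gamma$ lies in one half, there is nothing to prove. So assume that $\gamma$ meets both halves.

Suppose that two cross edges are consecutive on $\gamma$. They are $b_{s-1}b_s$ and $b_sb_{s+1}$ for some $s$. If $\gamma$ has length $3$, it bounds a triangle of the band. If it has length $4$, then $b_{s-1}b_{s+1}$ is a chord.

Otherwise $\gamma$ has length $4$, and consists of two cross edges alternating with one edge from each half. The latter edges join boundary vertices. Since the boundary cycles have no chords, they are boundary edges. So the indices of the vertices $b_s$ change along $\gamma$ by $\pm1,\pm2,\pm1,\pm2$. The sum of these four steps is divisible by $2k$ and has absolute value at most $6$, so it is zero. We may therefore lift the indices to $\Z$. If $s$ is the least of them, then the neighbors of $b_s$ on $\gamma$ are $b_{s+1}$ and $b_{s+2}$, and $b_{s+1}b_{s+2}$ is a chord. \end{proof}

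\section{A Proof of the Main Theorem}

It remains to find unit cones with many admissible fillings. Let $m\geq 2$ be an even integer. For integers $0\leq x\leq m$, set
$$L_x=1+x(m-x)\qquad\textrm{and}\qquad v(x,j)=\left(x,\ \tfrac{1}{2}x(x-1)+j\right).$$
We call $\{v(x,j):0\leq j\leq L_x\}$ the {\it column} $x$, and we call $L_x$ its {\it length} and $j$ the {\it index} of $v(x,j)$. Let $P_m\subset\R^2$ be the convex hull of the columns.

\begin{lemma}\label{polygon} The cone $\sigma_m$ over $P_m\times\{1\}$ is a unit cone for the lattice $\Z^3$, with $k=2m+2$. The lattice points of $P_m$ are the points of the columns, and their number is
$$n_m=2(m+1)+\tfrac{1}{6}(m^3-m).$$ \end{lemma}

\begin{proof} Pass through the bottoms of the columns from left to right, and return through their tops. The edge vectors of this closed path are
$$(1,0),\ (1,1),\ \dots,\ (1,m-1),\ (0,1)$$
followed by their negatives in the same order. They make one full turn, and any two consecutive ones have determinant $1$. So the path bounds a convex polygon whose vertices are the $2m+2$ ends of the columns. The determinant of three consecutive generators of $\sigma_m$ is the determinant of the two edge vectors between them, which is $1$. Finally $n_m=\sum_x(L_x+1)$. \end{proof}

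We now triangulate $P_m$, starting with all the vertical edges of length one. These cut $P_m$ into {\it strips} between adjacent columns. Since $L_{x+1}-L_x=m-1-2x$ is odd, the two columns of a strip have different lengths $c<d$. In each strip, draw the following edges:

\begin{enumerate}
\item For $0\leq j\leq c$, join the two points of index $j$.
\item For $c<j\leq d$, join the top of the short column to the point of index $j$ on the long column.
\item For $1\leq j\leq c$, join the point of index $j-1$ on the short column to the point of index $j$ on the long column.
\end{enumerate}

\noindent The edges of the first type cut out $c$ parallelograms, and the edges of the third type are {\it diagonals} of these parallelograms. An interior point $v(x,j)$ of $P_m$ lies on a diagonal in the strip between the columns $x$ and $x\pm1$ exactly when $j\leq L_{x\pm1}$. As $\max(L_{x-1},L_{x+1})\geq L_x-1$, every interior point lies on at least one diagonal.

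Call the parallelogram with columns $x,x+1$ and indices $j-1,j$ {\it free} if
$$x\textrm{ is odd},\qquad 1\leq x\leq m-3,\qquad j\textrm{ is even},\qquad 2\leq j<\min(L_{x-1},L_{x+2}).$$
By the parity conditions, distinct free parallelograms have no common vertex. Since $L_x$ is concave in $x$, we also have $j<\min(L_x,L_{x+1})$. So each corner of a free parallelogram is an interior point of $P_m$ which lies on two diagonals. The number of free parallelograms is
\begin{equation}\label{free}
s_m=\sum_{x\textrm{ odd}}\left(\tfrac12L_x+O(m)\right)=\tfrac{1}{24}m^3+O(m^2).
\end{equation}

\begin{lemma}\label{admissible} In any set of free parallelograms, replace the diagonal by the other diagonal. The cone over the resulting triangulation of $P_m$ is an admissible filling of $\sigma_m$. \end{lemma}

\begin{proof} Every triangle has a vertical edge of length one, and its third vertex lies in an adjacent column. So it has area $\frac12$ and spans a smooth cone. The only lattice points on the boundary of $P_m$ are its vertices, so we have a filling, with $k\geq 6$.

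An edge which is vertical, or of the first or second type, either is a side of $P_m$ or has an interior endpoint. An original diagonal ends on the long column at an index $1\leq j<d$, which is an interior point. A new diagonal joins two interior points. Hence the boundary has no chord.

Every interior point still lies on a diagonal. It also lies on two vertical edges, and on an edge of the first or second type in each of the two adjacent strips. So it has degree at least $5$.

A cycle contained in one strip encloses no vertex. Hence it bounds a triangle if it has length $3$, and has a chord if it has length $4$. Any other cycle of length at most $4$ has the form $(u,v,u',v')$, where $v$ and $v'$ lie in a column $x$, while $u$ and $u'$ lie in the columns $x-1$ and $x+1$. Suppose that some lattice point $w$ lies strictly between $v$ and $v'$. Since edges do not cross, $w$ can be joined only to $u$, to $u'$, and to its two vertical neighbors. Then $w$ is an interior point of degree at most $4$, a contradiction. So $vv'$ is a chord. \end{proof}

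\begin{proof}[Proof of Theorem \ref{main}] By Proposition \ref{hyp}, $h(\rho)=0$ for $\rho\leq 8$. The fan of Proposition \ref{icosa} has twelve rays, and its real locus is orientable and hyperbolic by Propositions \ref{orient} and \ref{hyp}. So $h(\rho)>0$ for all $\rho\geq 9$.

By (\ref{cover}), the real locus is determined by $T$ and the classes of its vertices in $N/2N$. The number of triangulated spheres with at most $\rho+3$ vertices is bounded by an exponential function of $\rho$, by Tutte's enumeration \cite{Tut62}. For each of them there are at most $7^{\rho+3}$ choices of classes. Homeomorphic three-manifolds are diffeomorphic, so this proves the upper bound.

For the lower bound, choose $\Delta_+$ and $\Delta_-$ independently among the $2^{s_m}$ fillings of Lemma \ref{admissible}. All of their vertices have last coordinate $1$. By Propositions \ref{double} and \ref{pog}, the twisted double is a smooth complete spin fan over a Pogorelov sphere. We obtain $4^{s_m}$ distinct fans with orientable hyperbolic real locus. They all have the same $2n_m$ rays, so their Picard number is
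$$\rho_m=2n_m-3=\tfrac13m^3+O(m).$$

We claim that at most $(2n_m)^{2k}$ of these triangulations are isomorphic to any given one. Suppose that $\theta$ is an isomorphism between two of them which fixes the $2k$ vertices of the band. Then $\theta$ preserves the cross edges, and hence each half. Within a half, the column $x$ is the set of vertices at distance $x$ from the column $0$, and the column $0$ is fixed. So $\theta$ preserves each column. A column spans a path whose ends are fixed, so $\theta$ fixes every vertex and the two triangulations are equal. Thus a triangulation in our family which is isomorphic to a given $T$ is determined by the images in $T$ of its $2k$ band vertices. This proves the claim.

Since $k=2m+2$, we have $(2n_m)^{2k}=2^{O(m\log m)}$. By Theorem \ref{rigid}, non-isomorphic Pogorelov spheres give non-homeomorphic real loci. Therefore (\ref{free}) implies
$$\log_2h(\rho_m)\geq 2s_m-O(m\log m)=\tfrac14\rho_m-O(m^2).$$
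Given $\rho\geq\rho_2=11$, let $m$ be the largest even integer with $\rho_m\leq\rho$. Then $\rho-\rho_m=O(m^2)$ and $m^2=O(\rho^{2/3})$. As $h(\rho)\geq h(\rho_m)$, the lower bound follows. Enlarging $C$ covers $\rho=9$ and $\rho=10$. \end{proof}

The generators of a unit cone need not lie in a plane. We use this freedom to give examples over the L\"obell polytopes.

\begin{example} The {\it L\"obell polytope} $R_k$ has two $k$-gonal faces separated by two rings of $k$ pentagons. L\"obell \cite{Lob31} glued the first closed orientable hyperbolic three-manifold from eight copies of $R_6$. We show that for every $k$ divisible by $6$, there is a real toric threefold of Picard number $2k-1$ whose real locus is an orientable hyperbolic manifold glued from eight copies of $R_k$.

First, there is a centrally symmetric smooth complete fan in $\Z^2$ with generators $u_1,\dots,u_k$ in counterclockwise order, such that
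$$u_{i-1}+u_{i+1}=c_iu_i\qquad\textrm{with every }c_i\textrm{ odd.}$$
For $k=6$, take the fan with all $c_i=1$. To increase $k$ by $6$, insert $2u+u'$, $u+u'$, and $u+2u'$ between two consecutive generators $u$ and $u'$, and insert their negatives between $-u$ and $-u'$. The new coefficients are $1,3,1$, and the old ones change by even numbers.

Define integers $t_i$ by $t_0=t_1=0$ and $t_{i-1}+t_{i+1}=1+c_it_i$. The vectors $w_i=t_{i+1}u_i-t_iu_{i+1}$ satisfy $w_0=0$ and $w_i-w_{i-1}=u_i$. By central symmetry $w_k=0$, so $t_k=t_{k+1}=0$ and the sequence $t_i$ has period $k$. Set $a_i=(u_i,t_i)$ and $z=(0,0,1)$. Then
\begin{equation}\label{wheel}
a_{i-1}+a_{i+1}=z+c_ia_i.
\end{equation}
The smooth cones spanned by $z$, $a_i$, and $a_{i+1}$ form a fan $\Delta$. Its support $\sigma$ is the region above the graph of the piecewise linear function taking the value $t_i$ at $u_i$. By (\ref{wheel}), this function is strictly convex across every ray, and
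$$\det(a_{i-1},a_i,a_{i+1})=\det(a_{i-1},a_i,z)=1.$$
So $\sigma$ is a unit cone. The filling $\Delta$ is a wheel with $k\geq 6$ spokes, which is admissible.

Let $\phi:\Z^3\rightarrow\Z/2$ take the value $1$ on the basis $z,a_0,a_1$. Since the $c_i$ are odd, (\ref{wheel}) gives $\phi(a_i)=1$ for all $i$. Thus $D(\Delta,\Delta)$ is spin and its real locus is orientable and hyperbolic. Its triangulation consists of two wheels joined by the band, so it has $2k+2$ vertices and is dual to $R_k$.
\end{example}

\end{document}
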